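\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmKH}{Kurzweil--Harrap Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\LS}{\mathbf{LS}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\g}{\boldsymbol\gamma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[The exceptional set in the twisted Khintchine theorem]
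{The exceptional set in the weighted twisted Khintchine theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix weights $w_1\geq\dots\geq w_d>0$ with sum one. Let $\psi$ be a positive
function such that $q\psi(q)$ is non-increasing and $\sum\psi(q)$ diverges.
For a typical $\x\in\R^d$, the inequality
\[
\max_i\norm{qx_i-\gamma_i}^{1/w_i}\leq\psi(|q|)
\]
has infinitely many integer solutions for almost every $\g$. We determine
exactly which irrational vectors $\x$ have this property for all such $\psi$
at once. We then show that the remaining vectors form a set of Hausdorff
dimension $d-1/(1+w_1)$, and that a single function, such as $1/(q\log q)$,
already has an exceptional set of this dimension. The first result extends
one-dimensional work of Chaika and Simmons to all dimensions and weights.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background -- the homogeneous theory}

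Fix $d\geq1$ and a vector of weights $\w=(w_1,\dots,w_d)$ with
\begin{equation}\label{eqn:weights}
w_1\geq\dots\geq w_d>0\quad\text{and}\quad w_1+\dots+w_d=1.
\end{equation}
Let $\norm{\cdot}$ be the distance to $\Z$, and let $\mu$ be Lebesgue measure
on the torus $\T^d$. We call $\x\in[0,1]^d$ \emph{irrational} if
$1,x_1,\dots,x_d$ are linearly independent over $\mathbb{Q}$. Put
\[
\rho(\y):=\max_i\norm{y_i}^{1/w_i},\qquad
\varphi_\x(Q):=\min_{1\leq q\leq Q}\rho(q\x),\qquad
\delta_k(\x):=2^k\varphi_\x(2^k).
\]
The weighted form of Dirichlet's theorem says that $\varphi_\x(Q)\leq1/Q$, so
that $\delta_k(\x)\leq1$. An irrational vector belongs to the set $\Bad(\w)$ of
\emph{badly approximable} vectors if $\inf_k\delta_k(\x)>0$. At the other
extreme, it is \emph{singular} if $\delta_k(\x)\to0$.

For equal weights and $d\geq2$, the singular vectors have Hausdorff dimension
$d^2/(d+1)$, by Cheung \cite{Che} and Cheung \& Chevallier \cite{CC}.
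Averaged forms of singularity were treated in \cite{KKLM}. Liao, Shi, Solan \&
Tamam \cite{LSST} found the value $2-1/(1+w_1)$ for general weights in the
plane. Recently Mirzadeh \cite{Mir} has computed dimension spectra for weighted
singularity and escape of mass, in which the value $d-1/(1+w_1)$ appears.

\subsection{Background -- the `twisted' inhomogeneous theory}

In the twisted theory the vector $\x$ is fixed, and the points $q\x$ are used
to approximate a variable target.

\begin{defin}
For a positive non-increasing function $\psi$ on $\N$, let $\W_\w^\x(\psi)$ be
the set of $\g\in\T^d$ such that $\rho(q\x-\g)\leq\psi(|q|)$ for infinitely
many non-zero integers $q$. Let $\V_\w(\psi)$ be the set of irrational $\x$
with $\mu(\W_\w^\x(\psi))=1$. The remaining irrational vectors form the
\emph{exceptional set} $\E_\w(\psi)$.
\end{defin}

Let $\mathcal{D}$ be the class of such functions with $\sum\psi(q)=\infty$. The
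twisted Khintchine theorem states that $\E_\w(\psi)$ is a null set for each
$\psi\in\mathcal{D}$; see \cite{Har}. This null set depends heavily on $\psi$,
as Kurzweil \cite{Kur} showed for equal weights and Harrap \cite{Har} showed in
general.

\begin{thmKH}
\[
\bigcap_{\psi\in\mathcal{D}}\V_\w(\psi)=\Bad(\w).
\]
\end{thmKH}

Thus almost every vector is exceptional for some $\psi\in\mathcal{D}$. The
functions responsible are constant on long intervals, and they are excluded by
the hypothesis under which Khintchine originally worked.

\begin{defin}
A function $\psi\in\mathcal{D}$ is a \emph{Khintchine function} if $q\psi(q)$
is non-increasing. The class of these functions is denoted by $\mathcal{K}$.
\end{defin}

When $d=1$, Chaika \cite{Cha} proved that almost every number belongs to
$\V_\w(\psi)$ for all $\psi\in\mathcal{K}$ simultaneously. Simmons \cite{Sim}
described these numbers by their continued fractions, using the criterion of
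Fuchs \& Kim \cite{FK}. In higher dimensions, sufficient conditions for full
measure were given by T.~Kim \cite{TKim} and, with weights, by Hussain \& Ward
\cite{HW}. Kim \& Neckrasov \cite{KN} have since proved, for the supremum norm
and dyadically regular $\psi$, that full measure is equivalent to the
divergence of a series of lattice point counts depending on both $\x$ and
$\psi$. Our aim is to identify $\bigcap_{\psi\in\mathcal{K}}\V_\w(\psi)$ for all
weights, and to find the size of the exceptional sets.

\section{The main results}

\subsection{Statements of results}

The relevant homogeneous condition is an averaged form of singularity with a
logarithmic rate.

\begin{defin}
An irrational vector $\x$ is \emph{logarithmically singular} if
\[
\liminf_{T\to\infty}\ \frac1T\,
\#\left\{1\leq k\leq T:\ \delta_k(\x)\geq\frac cT\right\}=0
\qquad\text{for every }c>0.
\]
The set of these vectors is denoted by $\LS(\w)$.
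\end{defin}

Our first result is the analogue of the Kurzweil--Harrap Theorem for
Khintchine functions.

\begin{thm}\label{thm:kurz}
For every $d\geq1$ and all weights satisfying \eqref{eqn:weights},
\[
\bigcap_{\psi\in\mathcal{K}}\V_\w(\psi)
=\left\{\text{irrational }\x:\ \x\notin\LS(\w)\right\}.
\]
\end{thm}

For example, the intersection contains every irrational $\x$ for which
$q\log q\cdot\rho(q\x)$ is bounded away from zero for $q\geq2$. Our second
result measures its complement. Throughout, `$\dim$' means Hausdorff dimension.

\begin{thm}\label{thm:dim}
For every $d\geq1$ and all weights satisfying \eqref{eqn:weights},
\[
\dim\bigcup_{\psi\in\mathcal{K}}\E_\w(\psi)=d-\frac1{1+w_1}.
\]
Moreover, if $\psi\in\mathcal{K}$ and
\begin{equation}\label{eqn:decay}
q\psi(q)=O\big((\log\log q)^{-\beta}\big)\quad\text{for some }\beta>1,
\end{equation}
then $\E_\w(\psi)$ itself has this dimension.
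\end{thm}

So, for Khintchine functions, the null set in the twisted Khintchine theorem can
be replaced by a single set of less than full dimension that does not depend on
$\psi$. For equal weights in the plane its dimension is $4/3$.

\subsection{Scope of the results}

For equal weights one could also approach Theorem~\ref{thm:kurz} through the
criterion of \cite{KN}. Our proof does not use that criterion, but it borrows
from \cite{KN} the idea of estimating overlaps according to the rank of a set of
lattice points. The upper bound in Theorem~\ref{thm:dim} is an estimate for
escape of mass of the kind found in \cite{KKLM,Mir}. We give a short proof of it
by the method of best approximations developed in \cite{Che,CC,LSST}.

Some condition such as \eqref{eqn:decay} is needed when $d=1$, since the
exceptional set for $\psi(q)=1/q$ is then empty \cite{DHKim}. We do not decide
whether it can be dropped when $d\geq2$. Nor do our results settle the deeper
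questions discussed in \cite{Har}, on Littlewood's conjecture and on the optimal
constant in Dirichlet's theorem.

\subsection{Notation}

Put $\omega:=w_d$ and $\kappa:=2^{1/\omega}$. For $h\in\N$ we have
\[
\rho(\y\pm\y')\leq\kappa\max\{\rho(\y),\rho(\y')\}
\quad\text{and}\quad
\rho(h\y)\leq h^{1/\omega}\rho(\y).
\]
The rectangle $B(r):=\{\y\in\T^d:\rho(\y)\leq r\}$ has measure $\asymp r$ for
$r\leq1$. For $k\geq1$ let
\[
F_k:=\bigcup_{2^{k-1}<|q|\leq2^k}\big(q\x+B(\psi(|q|))\big).
\]
By the Borel--Cantelli lemma,
\begin{equation}\label{eqn:BC}
\sum_k\mu(F_k)<\infty\quad\Longrightarrow\quad\mu(\W_\w^\x(\psi))=0.
\end{equation}
The two standard counting facts that we need are collected in
Lemma~\ref{lem:app} of the Appendix.

\section{Proof of Theorem~\ref{thm:kurz}}

\subsection{Proof of Theorem~\ref{thm:kurz} (Part 1)}

The theorem consists of two inclusions, and we begin with the easier one.

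\begin{prop}\label{prop:one}
If $\x\in\LS(\w)$, then $\mu(\W_\w^\x(\psi))=0$ for some $\psi\in\mathcal{K}$.
\end{prop}

\begin{proof}
Put $c_m:=2^{-m(1+1/\omega)}$ and $T_0:=0$. Choose integers
$T_m\geq\max\{2T_{m-1},m2^m\}$ such that
\begin{equation}\label{eqn:few}
\#\{1\leq k\leq T_m:\ \delta_k(\x)\geq c_m/T_m\}\leq2^{-m}T_m.
\end{equation}
Define $\psi(1):=1/T_1$ and
\[
\psi(q):=\frac1{T_m\,q}\qquad\text{for }2^{T_{m-1}}<q\leq2^{T_m}.
\]
The $m$th range contributes $\gg1$ to $\sum\psi(q)$, so $\psi\in\mathcal{K}$.

Let $T_{m-1}<k\leq T_m$. We always have $\mu(F_k)\ll1/T_m$. Suppose now that
$k>m$ and $\delta_{k-m}(\x)<c_m/T_m$. Then there is a positive integer
$q_0\leq2^{k-m}$ with $\rho(q_0\x)<c_m2^{m-k}/T_m$, and hence
\[
\rho(hq_0\x)\leq2^{-k}/T_m\qquad(0\leq h<2^m).
\]
Every integer $q$ can be written as $q'+hq_0$, where $0\leq h<2^m$ and $q'$ is
congruent modulo $2^mq_0$ to one of $0,\dots,q_0-1$. The integers with
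$|q|\leq2^k$ use only $O(2^{k-m})$ values of $q'$. The corresponding rectangles
$q'\x+B(\kappa2^{1-k}/T_m)$ cover $F_k$, and so $\mu(F_k)\ll2^{-m}/T_m$.

By \eqref{eqn:few}, this stronger bound applies to all but at most
$m+2^{-m}T_m\leq2^{1-m}T_m$ of the indices $k$. Therefore
\[
\sum_{T_{m-1}<k\leq T_m}\mu(F_k)\ll2^{-m},
\]
and \eqref{eqn:BC} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kurz} (Part 2)}

For the other inclusion we must control the counting function
\[
N(R,Q):=\#\{|q|\leq Q:\ \rho(q\x)\leq R\}.
\]
It turns out that information at one intermediate scale is enough.

\begin{lem}\label{lem:mixed}
Let $l\leq n\leq k$ and $0<\sigma\leq\eta$, and suppose that
$\sigma<\delta_n(\x)$. Then
\[
2^{l-k}N(\kappa\eta2^{-l},2^k)\ \ll\
\eta+\frac\eta\sigma\left(2^{-\omega(n-l)}+2^{-(k-n)}\right).
\]
\end{lem}

\begin{proof}
Write $R=\kappa\eta2^{-l}$ and $s=\sigma2^{-n}$. We count the points of the
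unimodular lattice $\{(q,q\x-\p):q\in\Z,\ \p\in\Z^d\}$ in the box
\[
[-2^k,2^k]\times\prod_i[-R^{w_i},R^{w_i}].
\]
If these points span $\R^{d+1}$, then there are $\ll2^kR$ of them by
Lemma~\ref{lem:app}(a). This gives the first term.

Otherwise they lie in a hyperplane. Put
$M:=(R/s)^\omega\geq2^{\omega(n-l)}$. Divide the first side of the box into
$\lceil2M\rceil$ equal parts, and the side of index $i$ into
$\lceil2(R/s)^{w_i}\rceil$ equal parts. Each of these numbers is at least $M$,
and their product is $\ll MR/s$. By Lemma~\ref{lem:app}(b), the hyperplane meets
$\ll R/s$ cells.

Let $(q,\y)$ be the difference of two distinct lattice points in one cell. Then
$|y_i|\leq s^{w_i}<1$ for all $i$. It follows that $q\neq0$ and
$\rho(q\x)\leq s<\varphi_\x(2^n)$, whence $|q|>2^n$. So each cell contains at
most $2^{k-n}/M+1$ points. Since $R/s\ll(\eta/\sigma)2^{n-l}$, the lemma
follows.
\end{proof}

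\begin{prop}\label{prop:two}
If $\x$ is irrational and $\x\notin\LS(\w)$, then $\mu(\W_\w^\x(\psi))=1$ for
every $\psi\in\mathcal{K}$.
\end{prop}

\begin{proof}
There is a constant $c\in(0,1)$ such that, for all large $T$, at least $cT$
indices $k\leq T$ satisfy $\delta_k(\x)\geq c/T$. Implied constants in this
proof may depend on $c$. Let $A:=\lceil2/c\rceil$ and $T_m:=A^m$, and put
\[
G_m:=\{T_{m-1}<k\leq T_m:\ \delta_k(\x)\geq c/T_m\}.
\]
Then there is an $m_0$ such that $\#G_m\geq cT_m/2$ for all $m\geq m_0$.

The sequence $\epsilon_k:=2^k\psi(2^k)$ is non-increasing. Two applications of
the condensation test give $\sum\epsilon_k=\infty$ and
$\sum T_m\epsilon_{T_m}=\infty$. For $k\in G_m$ define
\[
\eta_k:=\min\left\{\epsilon_{T_m},\ \frac{c}{2\kappa T_m}\right\}
\quad\text{and}\quad r_k:=\eta_k2^{-k}.
\]
Then $\sum\eta_k=\infty$. Let $G$ be the union of the sets $G_m$ with
$m\geq m_0$ lying in one residue class modulo $4$, chosen so that
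$\sum_{k\in G}\eta_k=\infty$. The numbers $r_k$ decrease, and
\[
r_k\leq\psi(2^k),\qquad\kappa r_k<\varphi_\x(2^k).
\]
By the second inequality, the rectangles in
\[
R_k:=\bigcup_{2^{k-1}<q\leq2^k}\big(q\x+B(r_k)\big)
\]
are disjoint, so $\mu(R_k)\asymp\eta_k$.

Let $l<k$ belong to $G$. If the rectangle of $R_l$ centred at $q\x$ meets the
rectangle of $R_k$ centred at $q'\x$, then $\rho((q'-q)\x)\leq\kappa r_l$. Hence
\begin{equation}\label{eqn:overlap}
\mu(R_l\cap R_k)\ll\eta_k\,g(l,k),\qquad\text{where}\quad
g(l,k):=2^{l-k}N(\kappa r_l,2^k).
\end{equation}
Fix $k\in G_m$. We apply Lemma~\ref{lem:mixed} with $\eta=\eta_l$, in two cases.

First suppose that $l\in G_m$, and that $k$ comes $j$ places after $l$ in $G_m$.
Let $n$ be the element of $G_m$ that comes $\lfloor j/2\rfloor$ places after
$l$, and take $\sigma=\eta_l$. Both $n-l$ and $k-n$ are at least
$\lfloor j/2\rfloor$, so
\[
g(l,k)\ll\eta_l+2^{-\omega j/2}.
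\]
Each value of $j$ arises from at most one $l$.

Otherwise $l\leq T_{m-4}$. Choose any $n\in G_{m-2}$, and take
$\sigma=\min\{\eta_l,c/(2T_{m-2})\}$. Then $n\gg k$, $n-l\geq n/2$,
$k-n\geq n$ and $\eta_l/\sigma\ll k$. So
\[
g(l,k)\ll\eta_l+k2^{-\omega n/2}\ll\eta_l+1/k.
\]

Together the two cases give
\[
\sum_{l\in G,\ l<k}g(l,k)\ll1+\sum_{l\in G,\ l<k}\eta_l.
\]
Write $S_K:=\sum_{k\in G,\,k\leq K}\mu(R_k)$, which tends to infinity. By
\eqref{eqn:overlap},
\[
\sum_{k,l\in G,\ k,l\leq K}\mu(R_l\cap R_k)\ll S_K+S_K^2.
\]
The divergence Borel--Cantelli lemma now gives $\mu(\limsup R_k)>0$.

Let $W^+$ be the set of $\g$ with $\rho(q\x-\g)\leq\psi(q)$ for infinitely many
positive $q$. It contains $\limsup R_k$. Since $\psi$ is non-increasing, we have
$W^+-\x\subseteq W^+$. Translation by $\x$ is ergodic, so $\mu(W^+)=1$. This
proves the proposition, and with it Theorem~\ref{thm:kurz}.
\end{proof}

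\section{Proof of Theorem~\ref{thm:dim}}

By Theorem~\ref{thm:kurz}, the union of the exceptional sets is $\LS(\w)$. It
therefore suffices to bound $\dim\LS(\w)$ from above and, under
\eqref{eqn:decay}, to bound $\dim\E_\w(\psi)$ from below.

\subsection{Proof of Theorem~\ref{thm:dim} (Part 1)}

\begin{prop}\label{prop:upper}
We have $\dim\LS(\w)\leq d-1/(1+w_1)$.
\end{prop}

For $\y\in\R^d$ write $|\y|_\w:=\max_i|y_i|^{1/w_i}$. A \emph{best
approximation} to an irrational $\x$ is a vector $\bv=(q,\p)\in\N\times\Z^d$
such that $\p$ is the integer vector nearest to $q\x$ and
$\rho(q\x)<\rho(q'\x)$ for $1\leq q'<q$. Such a vector is primitive. We order
the best approximations by their denominators $q$. If $q'$ is the denominator
following $q$, then
\begin{equation}\label{eqn:dirichlet}
\rho(q\x)=\varphi_\x(q'-1)\leq2/q'.
\end{equation}

The lattice $\Gamma_\bv:=\Z^d+\Z\,\p/q$ has covolume $1/q$. Let $\lambda(\bv)$ be
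the least value of $|\cdot|_\w$ at its non-zero points. The map
\begin{equation}\label{eqn:alpha}
(q',\p')\ \longmapsto\ \boldsymbol\alpha:=\frac{q'}q\p-\p'
=(q'\x-\p')-\frac{q'}q(q\x-\p)
\end{equation}
sends $\Z^{d+1}$ onto $\Gamma_\bv$ and has kernel $\Z\bv$. We claim that
\begin{equation}\label{eqn:lambda}
\rho(q\x)\leq\kappa\lambda(\bv),\qquad\text{and}\qquad
\lambda(\bv)\leq\kappa\varphi_\x(q-1)\quad\text{if }q>1.
\end{equation}
For the first inequality, put $r=\rho(q\x)$ and represent a given
$\boldsymbol\alpha\neq0$ with $|q'|\leq q/2$. Some coordinate satisfies
$|q'x_i-p_i'|\geq r^{w_i}$, and then $|\alpha_i|\geq r^{w_i}/2$ by
\eqref{eqn:alpha}. For the second, apply \eqref{eqn:alpha} to the preceding best
approximation.

Let $L$ be a large power of $2$. We call $\bv$ \emph{thin} if
$q\lambda(\bv)\leq L^{-3d}$. Implied constants in this subsection do not depend
on $L$.

\begin{lem}\label{lem:successors}
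Fix $\bv=(q,\p)$ and $R\geq1$. Consider the vectors $\bv'=(q',\p')$ with
$q\leq q'\leq Rq$ such that $\bv$ and $\bv'$ are best approximations to a common
irrational vector.
\begin{enumerate}
\item[(i)] There are $\ll R^{d+1}$ of them.
\item[(ii)] If $\bv$ is thin and $R\leq L^2$, there are $\ll R^d$ of them.
\item[(iii)] There are $\ll R^d$ of them for which $q'>Rq/2$ and the two best
approximations can be taken to be consecutive.
\end{enumerate}
\end{lem}

\begin{proof}
Each $\boldsymbol\alpha\in\Gamma_\bv$ comes from $\ll R$ vectors $\bv'$, so we
count the possible $\boldsymbol\alpha$. By \eqref{eqn:alpha} we have
$|\alpha_i|\leq2R\rho(q\x)^{w_i}$. By \eqref{eqn:lambda}, the point
$\boldsymbol\alpha$ therefore lies in the box
\[
|\alpha_i|\leq2R\,(\kappa\lambda(\bv))^{w_i}\qquad(1\leq i\leq d).
\]
Divide every side of this box into the same number $\asymp R$ of parts, so that
the cells have sides shorter than $\lambda(\bv)^{w_i}$. A cell contains at most
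one point of $\Gamma_\bv$. This proves (i). By Lemma~\ref{lem:app}(b), it also
shows that any hyperplane contains $\ll R^{d-1}$ of the lattice points in the
box.

In case (ii) the box has volume $\ll L^{-d}/q$. For large $L$ its lattice points
cannot span $\R^d$, by Lemma~\ref{lem:app}(a). So they lie in a hyperplane, and
(ii) follows.

In case (iii), inequality \eqref{eqn:dirichlet} confines $\boldsymbol\alpha$ to
a symmetric sub-box of volume $\ll R^d/(Rq)$. If the lattice points of this
sub-box span $\R^d$, there are $\ll R^{d-1}$ of them by Lemma~\ref{lem:app}(a).
If they do not, the same bound holds because they lie in a hyperplane.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix $\theta\in(0,1/2)$. Write $\bv\to\bv'$ if there is an irrational vector for
which $\bv$ is a best approximation and $\bv'$ is the first best approximation
with $q'\geq Lq$. We claim that, when $L$ is large in terms of $\theta$,
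\begin{equation}\label{eqn:transfer}
\sum_{\bv':\ \bv\to\bv'}\left(\frac q{q'}\right)^{d+\theta}\leq
\begin{cases}
1/2,&\bv\text{ thin},\\
L^3,&\text{otherwise}.
\end{cases}
\end{equation}
We sum over dyadic ranges, using Lemma~\ref{lem:successors}. The terms with
$q'\leq L^2q$ contribute $\ll_\theta L^{-\theta}$ if $\bv$ is thin, and
$\ll L^2$ in any case. If $q'>L^2q$, then the best approximation
$\bv''=(q'',\p'')$ just before $\bv'$ has $q\leq q''<Lq$, so that $q'>Lq''$. The
sum of $(q/q'')^{d+\theta}$ over the possible $\bv''$ is $\ll_\theta1$ if $\bv$
is thin, and $\ll L$ in any case. For each $\bv''$, part (iii) bounds the sum of
$(q''/q')^{d+\theta}$ by $O_\theta(L^{-\theta})$. This proves
\eqref{eqn:transfer}. From now on $L$ is fixed.

A \emph{chain} is a sequence $\bv_0\to\dots\to\bv_j$ with $\bv_i=(q_i,\p_i)$,
$q_0=1$ and $\p_0\in\{0,1\}^d$. Let $b$ be the number of indices $i<j$ for which
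$\bv_i$ is not thin. By \eqref{eqn:transfer} and induction on $j$, the sum of
$(2L^3)^{-b}q_j^{-d-\theta}$ over the chains of length $j$ is at most $2^{d-j}$.
Call a chain \emph{admissible} if $(2L^3)^b\leq q_j^\theta$. Then
\begin{equation}\label{eqn:chains}
\sum_{\text{admissible chains}}q_j^{-d-2\theta}<\infty.
\end{equation}

Let $\x\in\LS(\w)$. Its best approximations determine an infinite sequence
$\bv_0\to\bv_1\to\cdots$. Suppose that $i\geq1$, that $\bv_i$ is not thin, and
that $2^k<q_i\leq2^{k+1}$. Then \eqref{eqn:lambda} gives
\[
\delta_k(\x)\geq L^{-3d}/(2\kappa).
\]
Distinct $i$ give distinct $k$. Since $\x\in\LS(\w)$, there is a sequence of
values $T\to\infty$ along which only $o(T)$ indices $k\leq T$ satisfy this
inequality. For such a $T$, stop at the first $j$ with $q_j>2^T$. Then
$b=o(T)$, so the resulting chain is admissible when $T$ is large.

By \eqref{eqn:dirichlet}, the vector $\x$ therefore lies in the box
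\[
\{\y:\ |q_j\y-\p_j|_\w\leq2/q_j\}
\]
for infinitely many admissible chains. This box can be covered by
$\ll q_j^{dw_1-1}$ cubes of side $q_j^{-1-w_1}$. With
$t:=d-(1-2\theta)/(1+w_1)$ we have
\[
q_j^{dw_1-1}\,q_j^{-(1+w_1)t}=q_j^{-d-2\theta}.
\]
So \eqref{eqn:chains} gives $\dim\LS(\w)\leq t$. Now let $\theta\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dim} (Part 2)}

\begin{prop}\label{prop:lower}
Let $\psi\in\mathcal{K}$ satisfy \eqref{eqn:decay}. The set of irrational $\x$
with $\mu(\W_\w^\x(\psi))=0$ has dimension at least $d-1/(1+w_1)$.
\end{prop}

We construct a Cantor set whose points lie very close to one rational hyperplane
after another. Each hyperplane will restrict only the coordinate $x_1$.

For an integer $s\geq0$, a \emph{box of level $s$} is a product of dyadic
subintervals of $[0,1]$ of lengths $2^{-\lceil(1+w_i)s\rceil}$, $1\leq i\leq d$.
Its \emph{base} is its projection to the coordinates $x_2,\dots,x_d$. When $d=1$
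the base is a point, to which we give measure one. Consider the unimodular
lattice
\[
\Lambda_s(\x):=\left\{\big(2^s(a_0+\ba\cdot\x),\,2^{-w_1s}a_1,\dots,2^{-w_ds}a_d\big):
\ (a_0,\ba)\in\Z^{d+1}\right\},
\]
with coordinates numbered from $0$ to $d$. Let $|\cdot|$ be the supremum norm.
Given $\varepsilon>0$, we call a box of level $s$ \emph{regular} if it contains
a point $\x$ for which every non-zero vector of $\Lambda_s(\x)$ has norm at
least $\varepsilon$.

\begin{lem}\label{lem:step}
There are constants $\varepsilon\in(0,1/2)$, $C$ and $\Delta_0$, depending only
on $\w$, with the following property. Let $I$ be a regular box of level $s$, and
let $\Delta\geq\Delta_0$ be an integer. Then there are a non-zero $\ba\in\Z^d$
and a probability distribution on a family of regular boxes $J\subset I$ of level
$s+\Delta$ such that
\begin{enumerate}
\item[(i)] $|a_i|\leq C2^{w_is}$ for all $i$, and
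$\norm{\ba\cdot\x}\leq2^{1-s-\Delta}$ on the closure of every $J$;
\item[(ii)] every $J$ has probability at most $C2^{-d\Delta}$;
\item[(iii)] the boxes $J$ with a given base have total probability at most twice
the relative measure of that base in the base of $I$.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof, dependence of implied constants on $\varepsilon$ is always
indicated. Let $\x^0$ be the centre of $I$ and put $\Lambda:=\Lambda_s(\x^0)$.
Write $x_i=x_i^0+2^{-(1+w_i)s}u_i$. Then $\bu$ ranges over a box $U$ centred at
the origin with sides between $1/2$ and $1$. For $\y\in\R^{d+1}$ put
\[
\ell_\y(\bu):=y_0+y_1u_1+\dots+y_du_d.
\]
The lattice $\Lambda_{s+\Delta}(\x)$ consists of the vectors
\begin{equation}\label{eqn:flow}
\big(2^\Delta\ell_\y(\bu),\,2^{-w_1\Delta}y_1,\dots,2^{-w_d\Delta}y_d\big),
\qquad\y\in\Lambda.
\end{equation}
Since $I$ is regular, the same formula with $\Delta=0$ shows that the non-zero
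vectors of $\Lambda$ have norm at least $\varepsilon/(d+1)$. By Mahler's
compactness theorem, $\Lambda$ has a fundamental domain of diameter at most some
$K=K(\varepsilon)\geq1$. In particular, the number of points of $\Lambda$ in a
box with all sides at least $K$ is at most $3^{d+1}$ times its volume.

Take a point of $\Lambda$ within distance $K$ of $(0,100dK,0,\dots,0)$, and let
$\boldsymbol\xi$ be the primitive lattice vector in its direction. Then
\[
\xi_1\asymp_\varepsilon1\quad\text{and}\quad
|\xi_i|\leq\xi_1/(50d)\quad(i\neq1).
\]
Let $\ba$ be the corresponding integer vector, and put
\[
S:=\{\bu\in U:\ |\ell_{\boldsymbol\xi}(\bu)|\leq2^{-\Delta}\}.
\]
For large $\Delta$, the slab $S$ is parametrised linearly by the variables
$\bu':=(u_2,\dots,u_d)$ and $\tau:=2^\Delta\ell_{\boldsymbol\xi}(\bu)$, which
range over the whole base of $U$ and over $[-1,1]$ respectively. Its volume is
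$\asymp_\varepsilon2^{-\Delta}$. Choose $\bu$ uniformly at random in $S$, so that
$\bu'$ and $\tau$ are independent and uniform. Let $Z\subset S$ be the event that
some non-zero vector \eqref{eqn:flow} has norm less than $\varepsilon$. We show
that $Z$ has probability at most $1/2$.

A multiple of $\boldsymbol\xi$ can produce such a vector only if
$|\tau|<\varepsilon$, and this has probability $\varepsilon$. If $d=1$ there is
no other possibility, because $\boldsymbol\xi$ gives a vector of norm at most $1$
in a planar unimodular lattice and $\varepsilon<1/2$.

So suppose that $d\geq2$, whence $w_1<1$. Let
$\y\in\Lambda\setminus\Z\boldsymbol\xi$ satisfy
\begin{equation}\label{eqn:ybox}
|y_i|<\varepsilon2^{w_i\Delta}\qquad(1\leq i\leq d).
\end{equation}
Put $\mathbf z:=\y-(y_1/\xi_1)\boldsymbol\xi$ and
$\mathbf z':=(z_2,\dots,z_d)$. Then $z_1=0$. The vectors $\y$ and
$\boldsymbol\xi$ span a parallelogram of area $\gg_\varepsilon1$, so
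$|\mathbf z|\gg_\varepsilon1$. Also
\[
\ell_\y(\bu)=z_0+\mathbf z'\cdot\bu'+(y_1/\xi_1)\tau2^{-\Delta},
\]
and the last term is $O_\varepsilon(2^{(w_1-1)\Delta})$. Hence, for large
$\Delta$, the event $|\ell_\y(\bu)|<\varepsilon2^{-\Delta}$ is empty unless
\begin{equation}\label{eqn:z}
|\mathbf z'|\gg_\varepsilon1\quad\text{and}\quad|z_0|\leq d|\mathbf z'|+1.
\end{equation}
When \eqref{eqn:z} holds, this event has probability
$\ll\varepsilon2^{-\Delta}/|\mathbf z'|$.

To sum these probabilities, cover the $d$-dimensional box \eqref{eqn:ybox} by
$\ll\varepsilon^d2^\Delta K^{-d}$ cubes of side $K$. The vector $\mathbf z'$ is a
linear function of $(y_1,\dots,y_d)$, and it varies by at most $2K$ on each cube.
Consider a cube on which the maximum $R$ of $|\mathbf z'|$ is at least $10K$. On
it $|\mathbf z'|\geq R/2$, and \eqref{eqn:z} confines $y_0$ to an interval of
length $\ll R$. The cube thus accounts for $\ll K^dR$ vectors $\y$, and for a
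total probability $\ll K^d\varepsilon2^{-\Delta}$. All such cubes together
contribute $\ll\varepsilon^{d+1}$.

The remaining vectors have $|\mathbf z|\ll K$ and $|y_1|\leq2^{w_1\Delta}$. There
are $O_\varepsilon(2^{w_1\Delta})$ of them, and each contributes
$O_\varepsilon(2^{-\Delta})$. In all, $Z$ has probability
\[
O(\varepsilon)+O_\varepsilon\big(2^{(w_1-1)\Delta}\big).
\]
This is at most $1/2$ if we choose first $\varepsilon$ small and then $\Delta_0$
large.

Now choose $\bu$ uniformly in $S\setminus Z$, and let $J$ be the box of level
$s+\Delta$ containing the corresponding $\x$. This box is regular. On its closure
$\ell_{\boldsymbol\xi}$ varies by $O_\varepsilon(2^{-(1+\omega)\Delta})$, which
gives (i). In the coordinates $\bu$ it has volume $\ll2^{-(d+1)\Delta}$, which
gives (ii). Finally, (iii) holds because $\bu'$ is uniform on $S$ and
$S\setminus Z$ has at least half the volume of $S$.
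\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Choose $\alpha$ with $1/\beta<\alpha<1$. Put $s_0:=0$ and
$s_n:=\lfloor\exp((n+n_0)^\alpha)\rfloor$ for $n\geq1$, where $n_0$ is so large
that $s_{n+1}-s_n\geq\Delta_0$ for all $n$. Then $s_{n+1}/s_n\to1$ and
$n=o(s_n)$.

The unit cube is a regular box of level $0$. Starting from it, we apply
Lemma~\ref{lem:step} repeatedly, passing from level $s_n$ to level $s_{n+1}$.
This produces a random nested sequence of boxes. Let $\nu$ be the law of the
point $\x$ to which they shrink.

We first check that every such $\x$ has $\mu(\W_\w^\x(\psi))=0$. Let
$s_n<k\leq s_{n+1}$, and let $\ba$ be the vector used at this step. Since
$\psi(q)\ll1/q$, property (i) shows that every $\g\in F_k$ satisfies
\[
\norm{\ba\cdot\g}\leq2^k\norm{\ba\cdot\x}+\sum_i|a_i|\,\psi(2^{k-1})^{w_i}
\ll2^{k-s_{n+1}}+2^{-\omega(k-s_n)}.
\]
The map $\g\mapsto\ba\cdot\g$ sends $\mu$ to Lebesgue measure on the circle, so
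the same bound holds for $\mu(F_k)$. By \eqref{eqn:decay} we also have
$\mu(F_k)\ll n^{-\alpha\beta}$. Use the latter bound when $k$ is within
$(2/\omega)\log_2n$ of $s_n$ or $s_{n+1}$, and the former otherwise. For
$n\geq2$ this gives
\[
\sum_{s_n<k\leq s_{n+1}}\mu(F_k)\ll n^{-\alpha\beta}\log n+n^{-2}.
\]
As $\alpha\beta>1$, the claim follows from \eqref{eqn:BC}.

Next let $D$ be a cube of small side $r$, and choose $n$ with
\[
2^{-(1+w_1)s_{n+1}}<r\leq2^{-(1+w_1)s_n}.
\]
Then $D$ meets $O(1)$ boxes $I$ of level $s_n$. By (ii), each of them is selected
with probability at most $C^n2^{-ds_n}$. Let $n'$ be the least index with
$s_{n'}\geq2s_{n+1}$, so that $n'=O(n)$. The boxes of level $s_{n'}$ have all
sides at most $r$. By repeated use of (iii), the probability that $\x\in D$,
given that $I$ is selected, is
\[
\ll2^{n'-n}\prod_{i=2}^d\big(r2^{(1+w_i)s_n}\big)
=2^{n'-n}\,r^{d-1}\,2^{(d-w_1)s_n}.
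\]
Consequently
\[
\nu(D)\leq2^{O(n)}\,r^{d-1}\,2^{-w_1s_n}=r^{\,d-1/(1+w_1)+o(1)}
\qquad(r\to0).
\]
By the mass distribution principle, every set of positive $\nu$-measure has
dimension at least $d-1/(1+w_1)$. This number exceeds $d-1$, so rational
hyperplanes are $\nu$-null and $\nu$-almost every $\x$ is irrational. This proves
the proposition, and with it Theorem~\ref{thm:dim}.
\end{proof}

\section{Appendix}

We record the counting facts used above. The implied constants depend only on
$n$.

\begin{lem}\label{lem:app}
Let $P\subset\R^n$ be a closed box centred at the origin.
\begin{enumerate}
\item[(a)] If $\Lambda$ is a lattice and $\Lambda\cap P$ spans $\R^n$, then
$\#(\Lambda\cap P)\ll\operatorname{vol}(P)/\det\Lambda$.
\item[(b)] If the sides of $P$ are divided into $m_1,\dots,m_n$ equal parts, then
a hyperplane meets $\ll m_1\cdots m_n/\min_im_i$ of the resulting cells.
\end{enumerate}
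\end{lem}

\begin{proof}
(a) A parallelepiped spanned by $n$ independent points of $\Lambda\cap P$ lies in
$nP$ and contains a fundamental domain for $\Lambda$. The translates of this
domain by the points of $\Lambda\cap P$ are disjoint and lie in $(n+1)P$.

(b) Rescale so that the cells are unit cubes, and let $i$ be the index of a
largest coordinate of the normal to the hyperplane. In each column of cells in
direction $i$, the hyperplane meets at most $n+1$ cells.
\end{proof}

\end{document}
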